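\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{slashed}
\usepackage{url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hM}{\tfrac{1}{2}\mathbb{M}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ret}{{\rm ret}}
\newcommand{\free}{{\rm free}}
\newcommand{\Banach}{\mathscr{B}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\Test}{\mathscr{D}}
\newcommand{\Tloc}{\mathscr{D}_{\rm loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof:]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

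\title{A short existence proof for two directly interacting Dirac particles in 1+3 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Here we give a short proof of the theorem of Lienert and N\"oth that a multi-time integral equation for two Dirac particles is uniquely solvable on a Minkowski half space. One integration by parts in time merges the four light cone and Bessel integrals in each factor of their integral operator into a single Duhamel integral with a unitary propagator. What remains is an elementary Volterra equation in the two times. We obtain the theorem for the original operator, Banach space and weight. The argument uses neither the smallness of the interaction kernel nor bounds on its derivatives, and it applies to every bounded, continuous, matrix-valued kernel.
\end{abstract}

\section{Introduction}

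In a relativistic theory, one expects two particles to influence each other with a delay. Such a delay can be expressed with a multi-time wave function $\psi(x_1,x_2) \in \CC^4\otimes\CC^4$, which has one spacetime argument $x_j=(t_j,\vx_j)$ per particle \cite{dirac}. Lienert \cite{direct} proposed the evolution law
\be
\psi(x_1,x_2) = \psi^\free(x_1,x_2) + \int d^4x_1'\, d^4x_2'\; S_1(x_1-x_1')\, S_2(x_2-x_2')\, (K\psi)(x_1',x_2').
\label{eq:inteq}
\ee
Here $\psi^\free$ is given, $K$ is the interaction kernel, and $S_j$ is a Green's function of the Dirac operator $D_j = i\gamma_j^\mu\partial_{j,\mu}-m_j$, $m_j\geq 0$. We consider retarded Green's functions, with both arguments in the half space $\hM = [0,\infty)\times\R^3$.

\paragraph{Previous results.}
Lienert and Tumulka solved the Klein-Gordon analog of \eqref{eq:inteq} by Volterra iteration, on the half space \cite{mtve} and on cosmological spacetimes \cite{curved}. Scalar particles with singular light cone interactions were treated in \cite{singular}. The theorem for Dirac particles is due to Lienert and N\"oth \cite[Thm.~3.2]{LN}; see also \cite{thesis}. It concerns scalar $C^2$ kernels which are small together with certain derivatives. The proof in \cite{LN} splits the integral operator into sixteen terms, estimates them in position space, and constructs a special weight that absorbs the resulting powers of time. We are not aware of an earlier proof that avoids these estimates. Large kernels and matrix-valued kernels are listed as open problems in \cite[Sec.~5]{LN}.

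\paragraph{Goal of the paper.}
We want to prove the theorem without splitting the operator. Taken together, its terms form a time integral of unitary operators, so that the triangle inequality is the only estimate needed for the Green's functions. In particular, the operator loses no derivatives. The equation can therefore be iterated in a norm without derivatives, and the required regularity is recovered in the last application of the operator.

The ingredients are classical. Duhamel's formula and the unitarity of the free Dirac evolution are textbook material (for the latter, see \cite[Ch.~1]{thaller}). Lienert \cite{prob} used the relation between the retarded Green's function and the free propagator to study probability conservation for \eqref{eq:inteq}. Exponential renorming is Bielecki's method \cite{bielecki,corduneanu}, and exponential weights appear for massless scalar particles in \cite{singular}. The observation that $D_j$ cancels the $j$-th Green's function is taken from \cite[Sec.~2.2]{LN}. Our contribution is to combine these facts for the operator and the space of \cite{LN}. No lemma of that paper is used.

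\paragraph{Overview.}
Sec.~\ref{sec:setting} defines the operator and the function spaces. Sec.~\ref{sec:results} states the results, Sec.~\ref{sec:proofs} proves them, and Sec.~\ref{sec:conclusion} concludes.

\section{Setting of the problem} \label{sec:setting}

As usual, $\gamma^0$ is Hermitian and $\gamma^1,\gamma^2,\gamma^3$ are anti-Hermitian. An index $j=1,2$ means that an operator has mass $m_j$ and acts on the variables and the spin of particle $j$. Operators with different indices commute. We view wave functions as maps from $t=(t_1,t_2)\in[0,\infty)^2$ to $\Hilbert = L^2(\R^6,\CC^{16})$.

\subsection{Definition of the integral operator on test functions}

Let $\Test$ be the space of $\CC^{16}$-valued Schwartz functions on $(\hM)^2$. For $\tau>0$, let $G(\tau)$ be spatial convolution with the retarded Klein-Gordon Green's function $G^\ret(\tau,\cdot)$:
\[
(G(\tau)h)(\vx) = \frac{1}{4\pi\tau}\int_{|\vy|=\tau}\!\! h(\vx+\vy)\,d\sigma(\vy)
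- \frac{m}{4\pi}\int_{|\vy|<\tau}\!\! \frac{J_1\big(m\sqrt{\tau^2-|\vy|^2}\big)}{\sqrt{\tau^2-|\vy|^2}}\,h(\vx+\vy)\,d^3\vy,
\]
and let $G(0)=0$. This is the classical formula for the solution of the Klein-Gordon equation with Cauchy data $(0,h)$. Equivalently, on Schwartz functions,
\be
G(\tau) = \frac{\sin(\tau\omega)}{\omega},\qquad \omega=\sqrt{m^2-\Delta}.
\label{eq:G}
\ee
For a one-particle function $f$ on $\hM$, put
\be
(Tf)(\tau) = \int_0^\tau G(\tau-s)\,(Df)(s)\,ds + i\gamma^0\, G(\tau)f(0).
\label{eq:T}
\ee
For $K\in C^2(\R^8)$, the integral operator of \cite[Sec.~2.1]{LN} is
\be
A\psi = T_1T_2(K\psi),\qquad \psi\in\Test.
\label{eq:A}
\ee
In the notation of that paper, the first term of \eqref{eq:T} is $(A^{(1)}+A^{(2)})Df$ and the second is $(A^{(3)}+A^{(4)})f$. Eq.~\eqref{eq:inteq} is understood as $\psi=\psi^\free+A\psi$, with $A$ extended by continuity to the space $\Banach_w$ below. (Remark~1 in Sec.~\ref{sec:half} addresses a sign convention in \eqref{eq:T}.)

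\subsection{Choice of Banach space} \label{sec:spaces}

Let $w:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing. We use the two norms
\be
|\psi|_w = \sup_t \frac{\|\psi(t)\|_\Hilbert}{w(t_1)w(t_2)},\qquad
\|\psi\|_w = \sup_t \frac{[\psi](t)}{w(t_1)w(t_2)},
\label{eq:norms}
\ee
where
\[
[\psi]^2(t) = \sum_{k=0}^3\|(\mathcal D_k\psi)(t)\|_\Hilbert^2,\qquad
(\mathcal D_0,\mathcal D_1,\mathcal D_2,\mathcal D_3)=(1,D_1,D_2,D_1D_2).
\]
Following \cite{LN}, let $\Banach_w$ be the completion of $\Test$ in $\|\cdot\|_w$. The space called $\Banach_g$ there is our $\Banach_{\sqrt g}$ according to its definition in \cite[Sec.~2.2]{LN}, whereas the estimates in \cite[Sec.~4]{LN} use our $\Banach_g$. We shall cover both.

Let $\X_w$ be the Banach space, with norm $|\cdot|_w$, of continuous maps $f:[0,\infty)^2\to\Hilbert$ for which the quotient $\|f(t)\|_\Hilbert/(w(t_1)w(t_2))$ tends to zero as $|t|\to\infty$. Three elementary facts will be used.
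\begin{enumerate}
\item[(i)] $\Test$ is dense in $\X_w$. Indeed, a cutoff and a partition of unity in $t$ approximate any $f\in\X_w$ by finite sums $\sum_l\phi_l(t)h_l$ with $\phi_l$ and $h_l$ smooth and compactly supported.
\item[(ii)] $\Banach_w\subset\X_w$ and $|\cdot|_w\leq\|\cdot\|_w$. Indeed, if $(\psi_n)\subset\Test$ is Cauchy in $\|\cdot\|_w$, then each $\mathcal D_k\psi_n$ converges in $\X_w$. The limit is the distributional derivative $\mathcal D_k\psi$ of $\psi=\lim\psi_n$, so $\psi$ determines the element of the completion.
\item[(iii)] Multiplication by a bounded continuous matrix function $K$ maps $\X_w$ to itself, with norm at most $\sup|K|$, where $|K|$ is the operator norm on $\CC^{16}$. The continuity of $Kf$ in $t$ follows from dominated convergence.
\end{enumerate}

\section{Results} \label{sec:results}

\subsection{Results for a Minkowski half space} \label{sec:half}

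Let $H=\gamma^0\big(m-i\sum_{k=1}^3\gamma^k\partial_k\big)$ be the free Dirac Hamiltonian. It is self-adjoint on $L^2$, and $H^2=\omega^2$. For continuous $L^2$-valued $f$, define
\be
(Rf)(\tau) = i\gamma^0\int_0^\tau e^{i(\tau-s)H}f(s)\,ds.
\label{eq:R}
\ee
Since $\gamma^0$ and $e^{i\tau H}$ are unitary,
\be
\|(Rf)(\tau)\|_{L^2}\leq\int_0^\tau\|f(s)\|_{L^2}\,ds.
\label{eq:unitary}
\ee
The following lemma identifies $T$ with $R$. We write $\Tloc$ for the space of functions $f$ such that $\phi(t)f\in\Test$ for every $\phi\in C_c^\infty(\R^2)$.

\begin{lemma}\label{lem:duhamel}
\begin{enumerate}
\item[(a)] For $f\in\Tloc$ and $j=1,2$, we have $T_jf=R_jf\in\Tloc$ and
\be
D_jR_jf=-f-2m_jR_jf.
\label{eq:DR}
\ee
\item[(b)] If $K\in C^2(\R^8,\CC^{16\times16})$ is bounded on $(\hM)^2$, then $T_1T_2(K\psi)=R_1R_2(K\psi)$ for all $\psi\in\Test$.
\end{enumerate}
\end{lemma}

The proof is in Sec.~\ref{sec:prooflemma}. The expression $R_1R_2(K\psi)$ contains no derivatives, and our main result is stated for it.

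\begin{theorem}[Existence and uniqueness for bounded kernels.]\label{thm:main}
Let $K:(\hM)^2\to\CC^{16\times16}$ be continuous, with $\kappa=\sup|K|<\infty$. Let $w\in C^1([0,\infty))$ be positive and nondecreasing, with
\be
\liminf_{\tau\to\infty}\frac{w'(\tau)}{w(\tau)}>\sqrt\kappa.
\label{eq:growth}
\ee
Then $A=R_1R_2K$ is a bounded operator on $\Banach_w$. If $K\in C^2(\R^8)$, it is the unique continuous extension of \eqref{eq:A}. For every $\psi^\free\in\Banach_w$, the equation $\psi=\psi^\free+A\psi$ has exactly one solution in $\Banach_w$, namely $\psi=\sum_{n\geq0}A^n\psi^\free$.
\end{theorem}

The proof is in Sec.~\ref{sec:proofthm}. The theorem of Lienert and N\"oth is a special case.

\begin{corollary}[{\cite[Thm.~3.2]{LN}}]\label{cor:LN}
Let $K\in C^2(\R^8,\CC)$, and suppose that
\[
\|K\|=\sup_{(\hM)^2}\max\big\{|K|,\,|\slashed\partial_1K|,\,|\slashed\partial_2K|,\,|\slashed\partial_1\slashed\partial_2K|\big\}
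\]
lies in $(0,1)$, where $\slashed\partial_j=\gamma_j^\mu\partial_{j,\mu}$. Put $\mu=\max\{m_1,m_2\}$ and
\[
g(\tau)=\sqrt{1+b\tau^8}\;e^{b\tau^8/16},\qquad b=\frac{\|K\|^4}{(1-\|K\|)^4}\,(16+\mu^4)^4.
\]
Let $w=\sqrt g$ or $w=g$. Then \eqref{eq:A} extends to a bounded operator on $\Banach_w$, and $\psi=\psi^\free+A\psi$ has a unique solution $\psi\in\Banach_w$ for every $\psi^\free\in\Banach_w$.
\end{corollary}

\begin{proof}
We have $\kappa\leq\|K\|$ and $w'/w\geq b\tau^7/4\to\infty$, so Thm.~\ref{thm:main} applies. \qed
\end{proof}

\paragraph{Remarks.}
\begin{enumerate}
\item \textit{Sign convention.} We have taken \eqref{eq:T} exactly as it is printed in \cite{LN}. By \eqref{eq:DR}, it is a right inverse of $\overline D=-i\gamma^\mu\partial_\mu-m=-D-2m$. Integrating by parts against the Green's function $S^\ret=\overline DG^\ret$ of $D$ gives instead \eqref{eq:T} with $\gamma^\mu$ replaced by $-\gamma^\mu$. Our results hold for that operator as well. The matrices $-\gamma^\mu$ are again Dirac matrices, and the replacement turns $D_j$ into $-D_j-2m_j$, which only changes $\|\cdot\|_w$ into an equivalent norm.

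\item \textit{Size of the kernel.} The derivative $D_1D_2A\psi$ contains the term $K\psi$ without any time integral. This is why \cite{LN} requires $\|K\|<1$ to make $A$ a contraction. However, that term involves no derivatives of $\psi$, and so its size enters the bound \eqref{eq:powers} for $A^n$ only once. For the weights of Cor.~\ref{cor:LN}, with any $b>0$, the same bound shows that $A$ has spectral radius zero for every bounded continuous $K$.

\item \textit{Cauchy data.} Elements of $\Banach_w$ are continuous in $t$, and $(A\psi)(t)=0$ whenever $t_1t_2=0$. Hence $\psi(0,0)=\psi^\free(0,0)$ in $\Hilbert$.
\end{enumerate}

\subsection{Results for a flat FLRW universe}

Let $a$ be the scale factor of a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe, as a continuous function of conformal time with $a(0)=0$ and $a>0$ afterwards. Put $\Omega=a(t_1)a(t_2)$. For massless particles and a kernel $\Omega^{-\alpha}\widetilde K$ with $0\leq\alpha\leq1$, the equation considered in \cite[Sec.~3.2]{LN} reads
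\be
\psi=\psi^\free+\Omega^{-3/2}R_1R_2\big(\Omega^{5/2-\alpha}\widetilde K\psi\big).
\label{eq:flrw}
\ee
The substitution used there carries our result over to this equation.

\begin{corollary}
Suppose that $K=\Omega^{1-\alpha}\widetilde K$ and $w$ satisfy the hypotheses of Thm.~\ref{thm:main}. If $\Omega^{3/2}\psi^\free\in\Banach_w$, then \eqref{eq:flrw} has a unique solution with $\Omega^{3/2}\psi\in\Banach_w$.
\end{corollary}

\begin{proof}
For $\chi=\Omega^{3/2}\psi$, Eq.~\eqref{eq:flrw} becomes $\chi=\Omega^{3/2}\psi^\free+R_1R_2K\chi$. \qed
\end{proof}

\section{Proofs} \label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:duhamel}} \label{sec:prooflemma}

(a) We drop the index $j$ and the time variable of the other particle. The operator $e^{i\tau H}$ is a Fourier multiplier. Its symbol is smooth in $\tau$ and the momentum, and for bounded $\tau$ each derivative of the symbol grows at most polynomially. Hence $R$ preserves $\Tloc$.

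By \eqref{eq:G} and $H^2=\omega^2$, we have $e^{i\tau H}=G'(\tau)+iHG(\tau)$. Insert $D=\gamma^0(i\partial_s-H)$ into \eqref{eq:T} and integrate by parts in $s$. The boundary term at $s=\tau$ vanishes, and the one at $s=0$ cancels $i\gamma^0G(\tau)f(0)$. This leaves
\[
(Tf)(\tau)=i\gamma^0\int_0^\tau\big(G'(\tau-s)+iHG(\tau-s)\big)f(s)\,ds=(Rf)(\tau).
\]
The anticommutation relations give $(D+2m)\,i\gamma^0=-(\partial_\tau-iH)$. Applying $\partial_\tau-iH$ to the integral in \eqref{eq:R} returns $f$, which proves \eqref{eq:DR}.

\medskip\noindent
(b) For $K\in C_c^\infty(\R^8)$ we have $K\psi\in\Test$, and the claim follows from (a). In general, mollify and cut off $K$ to obtain $K_n\in C_c^\infty(\R^8)$ which are uniformly bounded on $(\hM)^2$ and converge to $K$ in $C^2$ on compact sets. The value $(T_1T_2f)(x_1,x_2)$ is a sum of integrals of the $\mathcal D_kf$ against finite measures of compact support. Thus $T_1T_2(K_n\psi)\to T_1T_2(K\psi)$ pointwise. By \eqref{eq:unitary} and dominated convergence, $R_1R_2(K_n\psi)\to R_1R_2(K\psi)$ in $\Hilbert$ for each $t$. The two limits therefore agree. \qed

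\subsection{Proof of Theorem \ref{thm:main}} \label{sec:proofthm}

\paragraph{Step 1: An equivalent weight.}
Choose $\lambda>\sqrt\kappa$ and $\tau_*\geq0$ such that $w'\geq\lambda w$ on $[\tau_*,\infty)$. Multiplying $w$ by the bounded factor $e^{\lambda\min\{\tau,\tau_*\}}\geq1$ replaces both norms by equivalent ones. We may therefore assume that $w$ is continuous and piecewise $C^1$, with $w'\geq\lambda w$ throughout. Then $w\to\infty$ and $\int_0^\tau w\leq w(\tau)/\lambda$. So \eqref{eq:unitary} gives, for all continuous $\Hilbert$-valued $f$,
\be
|R_jf|_w\leq\lambda^{-1}|f|_w,\qquad j=1,2.
\label{eq:Rbound}
\ee

\paragraph{Step 2: $R_1R_2$ maps $\X_w$ boundedly into $\Banach_w$.}
Let $f\in\Test$ and $u=R_1R_2f\in\Tloc$. By \eqref{eq:DR}, each $\mathcal D_ku$ is a fixed linear combination of
\be
f,\quad R_1f,\quad R_2f,\quad R_1R_2f.
\label{eq:four}
\ee
Hence \eqref{eq:Rbound} gives a constant $C=C(m_1,m_2,\lambda)$ with
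\be
\|R_1R_2f\|_w\leq C\,|f|_w.
\label{eq:gain}
\ee

We must also check that $u$ belongs to the completion of $\Test$. Since $f$ decays rapidly in $t$, the four functions \eqref{eq:four} are bounded in $\Hilbert$ by \eqref{eq:unitary}. Thus $[u]$ is bounded. Take a smooth $\phi$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and set $u_n=\phi(t_1-n)\phi(t_2-n)u\in\Test$. Then $[u-u_n]$ vanishes on $[0,n]^2$. By the product rule, it is everywhere at most $C'[u]$, with $C'$ independent of $n$. Therefore
\[
\|u-u_n\|_w\leq\frac{C'\sup_t[u](t)}{w(0)\,w(n)}\longrightarrow0,
\]
and $u\in\Banach_w$.

For general $f\in\X_w$, use fact (i) of Sec.~\ref{sec:spaces} to choose $f_n\in\Test$ converging to $f$. Then $R_1R_2f_n$ converges in $\Banach_w$ by \eqref{eq:gain}, and its limit is $R_1R_2f$ by \eqref{eq:Rbound}. So $R_1R_2f\in\Banach_w$, and \eqref{eq:gain} holds on all of $\X_w$.

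\paragraph{Step 3: The Neumann series.}
By Step 2 and facts (ii) and (iii), the operator $A=R_1R_2K$ maps $\X_w$ into $\Banach_w\subset\X_w$, and
\[
\|A\psi\|_w\leq C\kappa\,|\psi|_w,\qquad |A\psi|_w\leq\kappa\lambda^{-2}\,|\psi|_w.
\]
Use the first inequality once and the second $n-1$ times. For $\psi\in\Banach_w$ and $n\geq1$, this yields
\be
\|A^n\psi\|_w\leq C\kappa\,\big(\kappa\lambda^{-2}\big)^{n-1}\,\|\psi\|_w.
\label{eq:powers}
\ee
Thus $A$ is bounded on $\Banach_w$. Since $\kappa\lambda^{-2}<1$, the series $\sum_{n\geq0}A^n$ converges in operator norm to a two-sided inverse of $1-A$. This proves existence and uniqueness. Finally, for $K\in C^2(\R^8)$, Lemma~\ref{lem:duhamel}(b) shows that $A$ agrees with \eqref{eq:A} on the dense subspace $\Test$. \qed

\section{Conclusion and outlook} \label{sec:conclusion}

The existence theorem for two directly interacting Dirac particles rests on the identity $T=R$ and on the unitarity bound \eqref{eq:unitary}. Because $K$ is never differentiated in the estimates, its size and its matrix structure are irrelevant. For example, Thm.~\ref{thm:main} covers $K=\gamma_1^\mu\gamma_{2,\mu}\,k$ for every bounded continuous function $k$. This removes two of the restrictions discussed in \cite[Sec.~5]{LN}.

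The proof does require multiplication by $K$ to be bounded on $L^2$ at fixed times. It therefore says nothing about kernels with a singularity $1/|\vx_1-\vx_2|$ or a delta distribution on the light cone. For Dirac particles, these call for further ideas.

\end{document}
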